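\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[Weak coupling for Pauli operators with indefinite potentials]{Weak coupling asymptotics for the two-dimensional Pauli operator with indefinite potentials and integrable magnetic fields}
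\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading asymptotics of every negative eigenvalue of the weakly perturbed Pauli operator in two dimensions. The magnetic field only has to be integrable. The potential may change sign and mix the spin components, and no non-degeneracy condition is imposed. Besides the rates known for non-negative potentials we find new ones, caused by second order effects and by the coupling of zero modes with different decay.
\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}

A spin-$\frac12$ particle moving in the plane under a magnetic field $B=\operatorname{curl}A$ is described by the Pauli operator
\[
P(A)=\begin{pmatrix}P_+(A)&0\\0&P_-(A)\end{pmatrix},\qquad P_\pm(A)=(i\nabla+A)^2\pm B,
\]
on $L^2(\R^2;\C^2)$. We take $B\in L^1(\R^2)$ and denote its normalized flux by
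\[
\alpha=\frac1{2\pi}\int_{\R^2}B\dd x .
\]
The operator $P(A)$ is non-negative. For $|\alpha|>1$ it has the zero eigenfunctions found by Aharonov and Casher \cite{AC,EV}. It may also have virtual bound states, which solve $P(A)\psi=0$ without being square integrable. Both kinds of zero modes can turn into negative eigenvalues of
\[
H(\eps)=P(A)-\eps\cV,\qquad \eps>0,
\]
where $\cV$ is a function with values in the Hermitian $2\times2$ matrices. Our subject is the behaviour of these eigenvalues as $\eps\searrow0$. One motivation is the anomalous magnetic moment $g>2$ of the electron, which corresponds to $\cV=\operatorname{diag}(-B,B)$ and $\eps=(g-2)/2$. The existence of bound states in that model is studied in \cite{BCEZ,EHO}.

For $B=0$ and a scalar potential $V$ the problem goes back to Simon \cite{Simon}, who also covered the borderline case $\int V=0$; see \cite{BSW} for recent work on the conditions on $V$. For localized magnetic fields, Weidl \cite{Weidl} counted the weakly coupled eigenvalues, without a sign condition on $V$, in terms of the matrix $\hat V$ of $V$ between the zero modes. Frank, Morozov and Vugalter \cite{FMV} obtained the asymptotics for radial, compactly supported $B$ and $V$. Their method covers every zero mode in which $V$ has positive expectation, and they left open the case of vanishing expectation. Kova\v{r}\'{\i}k \cite{Kovarik} expanded the resolvent at the threshold for non-radial fields and applied this to weak coupling for $0<\alpha<1$. Fialov\'a and Krej\v{c}i\v{r}\'{\i}k \cite{FK} treated an Aharonov--Bohm field.

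The closest earlier work is due to Baur \cite{Baur}. Starting from the expansions of \cite{Kovarik}, he found the asymptotics of all negative eigenvalues for arbitrary flux and without symmetry, provided that $V\ge0$, that $B$ is continuous, and that
\begin{equation}\label{eq:fast}
|B(x)|\lesssim(1+|x|^2)^{-\rho},\quad |\cV(x)|\lesssim(1+|x|^2)^{-\sigma}\qquad\text{for some }\rho>7/2,\ \sigma>3 .
\end{equation}
He posed the case of indefinite $V$ as an open problem. He conjectured that similar asymptotics hold when $\hat V>0$, and that \eqref{eq:fast} can be relaxed.

We solve this problem for every $\hat V$, including singular ones, and for every $B\in L^1$. Our condition on the potential is necessary when the potential is non-negative and in $L^p_{\rm loc}$, $p>1$. In this generality we obtain the leading term of each eigenvalue, or of its logarithm if it is exponentially small. Under \eqref{eq:fast} and a non-degeneracy condition we also prove, for indefinite potentials, the remainder estimates of the three main theorems of \cite{Baur}.

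The proof is variational, as in \cite{FMV}, and uses an energy space containing the virtual bound states, as in \cite{Weidl}. Its main step is a reduction to a finite-dimensional problem in which all errors are relative errors. This is what makes the degenerate cases accessible. Resolvent expansions are needed only for the remainder estimates.

The rest of this section introduces the zero modes and states the results. Section \ref{sec:prelim} provides the estimates on the unperturbed operator, and Section \ref{sec:proofs} contains the proofs of the theorems. The appendix discusses special fields and potentials.

\subsection{Gauge and zero modes}

Write $z=x_1+ix_2$ and let
\[
h(x)=h_0-\frac1{2\pi}\int_{\R^2}B(y)\log\frac{|x-y|}{\max\{1,|y|\}}\dd y,\qquad A=(\partial_2h,-\partial_1h),
\]
with a real constant $h_0$. Following Erd\H{o}s and Vougalter \cite[Thm.~2.5]{EV}, we define $P(A)$ by the closed form
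\[
q[u]=4\int_{\R^2}\Big(e^{-2h}|\partial_z(e^{h}u_+)|^2+e^{2h}|\partial_{\bar z}(e^{-h}u_-)|^2\Big)\dd x,\qquad \cD=\{u\in L^2(\R^2;\C^2):q[u]<\infty\}.
\]
For bounded $B$ this is the usual operator. The map $u\mapsto(\bar u_-,\bar u_+)$ reverses the sign of $B$, so it suffices to consider $\alpha\geq0$.

Let $[F]_r$ be the mean of $F$ over the circle $|x|=r$, and put $L(r)=r^{2\alpha}e^{2[h]_r}$ for $r\ge1$. By Newton's theorem,
\begin{equation}\label{eq:L}
\frac{rL'(r)}{L(r)}=\frac1\pi\int_{|y|>r}B\dd y\longrightarrow0\qquad(r\to\infty),
\end{equation}
so $L$ is slowly varying. If
\begin{equation}\label{eq:log}
\int_{\R^2}|B(x)|\log(2+|x|)\dd x<\infty,
\end{equation}
then $L$ has a positive limit, and we choose $h_0$ so that $L(r)\to1$. Under \eqref{eq:fast} this makes $h$ the logarithmic potential used in \cite{Baur}.

The form $q$ vanishes on the spinors $\psi_k^+=(\bar z^ke^{-h},0)$ and $\psi_k^-=(0,z^ke^{h})$. Let $\cN$ be the span of
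\begin{itemize}
\item $\psi_k^-$ for $0\le k<\alpha$;
\item $\psi_\alpha^-$, if $\alpha\in\Z$ and $\int_1^\infty\frac{\dd r}{rL(r)}=\infty$;
\item $\psi_0^+$, if $\alpha=0$ and $\int_1^\infty\frac{L(r)}r\dd r=\infty$.
\end{itemize}
By Lemma \ref{lem:weight} below, the square integrable states in this list are the $\psi_k^-$ with $k<\alpha-1$, together with $\psi^-_{\alpha-1}$ if $\alpha$ is a positive integer and $\int_1^\infty L(r)\dd r/r<\infty$. We call the other states in the list \emph{virtual}.

Each virtual state has an energy scale. For $0<\nu<1$ let
\[
\gamma_\nu=2^{1-2\nu}\,\frac{\Gamma(1-\nu)}{\Gamma(\nu)} .
\]
For a virtual state $\varphi=\psi_k^-$ and $0<\kappa<1$ we put $\nu=\alpha-k$, $R=\kappa^{-1/2}$ and
\begin{equation}\label{eq:m}
m_\varphi(\kappa)=2\pi\cdot\begin{cases}
\kappa\int_1^R L(r)\,\frac{\dd r}r,&\nu=1,\\[2pt]
\gamma_\nu\,\kappa^\nu L(R),&0<\nu<1,\\[2pt]
\big(\int_1^R\frac{\dd r}{rL(r)}\big)^{-1},&\nu=0 .
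\end{cases}
\end{equation}
For $\varphi=\psi_0^+$ we use the last line with $1/L$ in place of $L$. In all cases $m_\varphi(\kappa)\to0$ and $\kappa=o(m_\varphi(\kappa))$ as $\kappa\searrow0$. Writing $\psi\in\cN$ as $\psi^0+\sum_\varphi\xi_\varphi\varphi$, with $\psi^0\in L^2$ and $\varphi$ running over the virtual states, we define
\[
M_\kappa[\psi]=\kappa\|\psi^0\|^2+\sum_\varphi m_\varphi(\kappa)|\xi_\varphi|^2 .
\]

\subsection{Main results}

We work under the following two hypotheses.

\begin{assumption}\label{ass:B}
The field $B$ is real-valued, $B\in L^1(\R^2)$ and $\alpha\ge0$.
\end{assumption}

\begin{assumption}\label{ass:V}
The potential $\cV$ is measurable and Hermitian, and its operator norm satisfies
\[
\int_{\R^2}|\cV||u|^2\dd x\lesssim q[u]+\int_{|x|<1}|u|^2\dd x,\qquad u\in\cD .
\]
\end{assumption}

Then $H(\eps)$ is defined as a form sum for small $\eps$. We will see that Assumption \ref{ass:V} holds if $\cV\in L^p_{\rm loc}$ for some $p>1$ and $|\cV(x)|\lesssim|x|^{-2}\,\Omega(|x|)$ for large $|x|$, where one may take
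\begin{equation}\label{eq:Omega}
\Omega(r)=\begin{cases}
1&\text{if }\alpha\notin\Z,\\
(1+\log r)^{-2}&\text{if $\alpha\in\Z$ and \eqref{eq:log} holds},\\
r^{-\delta},\ \delta>0,&\text{in every case.}
\end{cases}
\end{equation}
In particular, $\cV$ need not be integrable when $\alpha\notin\Z$. The necessity of the assumption is discussed in Remark \ref{rem:nec}.

Let $\fv(u,u')=\int\langle u,\cV u'\rangle_{\C^2}\dd x$. Let $\hat V$ be the restriction of $\fv$ to $\cN$, and let $Z\subset\cN$ be the kernel of $\hat V$. On $Z$ we define the second order form
\begin{equation}\label{eq:W}
\hat W[\psi]=\sup_{u\in\cD,\ q[u]>0}\frac{|\fv(\psi,u)|^2}{q[u]} .
\end{equation}
It is shown in Section \ref{sec:general} that $\hat W$ is a finite quadratic form, and that $\hat W[\psi]=0$ exactly when $\cV\psi=0$ almost everywhere. Consider
\begin{itemize}
\item the positive eigenvalues of $\hat V$ with respect to the inner product $M_\kappa$ on $\cN$, and
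\item the square roots of the positive eigenvalues of $\hat W$ with respect to $M_\kappa$ on $Z$.
\end{itemize}
List these numbers, with multiplicity, as $\sigma_1(\kappa)\ge\dots\ge\sigma_N(\kappa)$. With $n_+(\hat V)$ denoting the positive index of $\hat V$, their number is
\[
N=n_+(\hat V)+\dim Z-\dim\{\psi\in\cN:\cV\psi=0\}.
\]

\begin{theorem}[arbitrary flux]\label{thm:main}
Let Assumptions \ref{ass:B} and \ref{ass:V} hold. For small $\eps>0$, the negative spectrum of $H(\eps)$ consists of exactly $N$ eigenvalues $\lambda_1(\eps)\le\dots\le\lambda_N(\eps)$, counted with multiplicity. They tend to zero, and
\[
\lim_{\eps\searrow0}\ \eps\,\sigma_j\big(|\lambda_j(\eps)|\big)=1,\qquad j=1,\dots,N .
\]
\end{theorem}

For localized fields the eigenvalue count is due to Weidl \cite{Weidl}. We now solve the asymptotic relations under condition \eqref{eq:log}. Let
\[
F_{-1}=\{0\},\qquad F_0=\cN\cap L^2,\qquad F_1=\operatorname{span}\{\psi_k^-:0\le k<\alpha\},\qquad F_2=\cN .
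\]
We give $F_0$ the inner product of $L^2$. On $F_1/F_0$ and $F_2/F_1$ we declare the classes of the virtual states to be orthonormal. A basis of $\cN$ is \emph{adapted} if each of its vectors has a \emph{level} $i\in\{0,1,2\}$ such that the vectors of level $i$ lie in $F_i$ and give an orthonormal basis of $F_i/F_{i-1}$. Lemma \ref{lem:normal} constructs an adapted basis in which $\hat V$ is a direct sum of blocks of three kinds:
\begin{itemize}
\item \emph{first order blocks} $(a)$ with $a\ne0$;
\item \emph{mixed blocks} $\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$ with $b>0$, on two vectors of levels $i<j$;
\item \emph{second order blocks} $(0)$, on vectors which diagonalize $\hat W$, with diagonal entries $c\ge0$.
\end{itemize}
A block is \emph{binding} if its number $a$, $b$ or $c$ is positive. In the next three theorems we suppose that Assumptions \ref{ass:B}, \ref{ass:V} and \eqref{eq:log} hold, and that $\eps$ is small.

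\begin{theorem}[zero flux]\label{thm:zero}
Let $\alpha=0$. Then $H(\eps)$ has one negative eigenvalue for each positive eigenvalue $a$ of the $2\times2$ matrix $\hat V$, one for each positive eigenvalue $c$ of $\hat W$ on $Z$, and no others. They equal, respectively,
\[
-\exp\Big(-\frac{4\pi}{a\eps}(1+o(1))\Big),\qquad -\exp\Big(-\frac{4\pi}{c\eps^2}(1+o(1))\Big).
\]
\end{theorem}

\begin{theorem}[non-integer flux]\label{thm:nonint}
Let $\alpha\notin\Z$, $\beta=\alpha-\lfloor\alpha\rfloor$ and $C_\beta=2\pi\gamma_\beta$. The negative eigenvalues of $H(\eps)$ correspond one-to-one to the binding blocks. Each has the form $-E(\eps)(1+o(1))$, where $E(\eps)$ is given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc}
\text{level}&\text{first order}&\text{second order}\\\hline
0&a\eps&c\eps^2\\
1&(a\eps/C_\beta)^{1/\beta}&(c\eps^2/C_\beta)^{1/\beta}
\end{array}
\qquad\qquad
\begin{array}{c|c}
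\text{levels}&\text{mixed}\\\hline
(0,1)&(b^2\eps^2/C_\beta)^{1/(1+\beta)}
\end{array}
\]
\end{theorem}

\begin{theorem}[integer flux]\label{thm:int}
Let $\alpha$ be a positive integer. The negative eigenvalues of $H(\eps)$ correspond one-to-one to the binding blocks. First and second order blocks of level $2$ give eigenvalues of the two forms in Theorem \ref{thm:zero}. Every other eigenvalue has the form $-E(\eps)(1+o(1))$, where $E(\eps)$ is given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc}
\text{level}&\text{first order}&\text{second order}\\\hline
0&a\eps&c\eps^2\\
1&a\eps/(\pi|\log\eps|)&c\eps^2/(2\pi|\log\eps|)
\end{array}
\qquad\qquad
\begin{array}{c|c}
\text{levels}&\text{mixed}\\\hline
(0,1)&b\eps/\sqrt{\pi|\log\eps|}\\
(0,2)&b^2\eps^2|\log\eps|/(2\pi)\\
(1,2)&b^2\eps^2/(4\pi^2)
\end{array}
\]
\end{theorem}

If $\hat V$ is non-degenerate on each $F_i$, in particular if $\hat V>0$, all blocks are of first order. The numbers $a$ of level $0$ are then the eigenvalues of $\hat V$ on $F_0$. For $\alpha>0$, the number $a$ of level $i\geq1$ is $\det(\hat V|_{F_i})/\det(\hat V|_{F_{i-1}})$, with determinants taken in the basis $\psi_k^-$. In this situation faster decay yields remainder estimates.

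\begin{theorem}[remainders]\label{thm:rem}
Let $B$ be continuous with $\alpha\geq0$, let \eqref{eq:fast} hold, and let $\hat V$ be non-degenerate on each $F_i$. Then the terms $o(1)$ in Theorems \ref{thm:zero}--\ref{thm:int} can be replaced as follows:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&\text{level }0&\text{level }1&\text{level }2\\\hline
\alpha\notin\Z&O(\eps^{\min\{\beta,1-\beta\}})&O(\eps^{\min\{1,1/\beta-1\}})&\\
\alpha\in\Z&O(|\log\eps|^{-1})&O(|\log\eps|^{-1}\log|\log\eps|)&O(\eps)
\end{array}
\]
\end{theorem}

Theorem \ref{thm:rem} contains the three main theorems of \cite{Baur} and proves the conjecture made there for $\hat V>0$. We do not pursue the finer remainders stated in \cite{FMV,Baur} for radial fields or for $\alpha<1$. The second order blocks settle the case left open in \cite{FMV}. The appendix shows that all rates in the tables occur. It also shows that without \eqref{eq:log} both the rates and the number of eigenvalues can change, so that the function $L$ is really needed in Theorem \ref{thm:main}.

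\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. Forms are antilinear in the first argument, and $n_-$ denotes the negative index. We put
\[
Q_\kappa[u]=q[u]+\kappa\|u\|^2 .
\]
Let $\cA_0=\{|x|<1\}$ and $\cA_j=\{2^{j-1}\le|x|<2^j\}$ for $j\geq1$. We write $\|\cdot\|_{s,j}$ for the $L^s$ norm with respect to normalized Lebesgue measure on $\cA_j$.

We use two standard properties of a positive continuous slowly varying function $\ell$ on $[1,\infty)$, see \cite[Sec.~1.5]{BGT}. For each $\delta>0$,
\begin{equation}\label{eq:potter}
\frac{\ell(r)}{\ell(r')}\lesssim\max\Big\{\frac r{r'},\frac{r'}r\Big\}^\delta,\qquad\text{and}\qquad \ell(R)=o\Big(\int_1^R\ell(r)\frac{\dd r}r\Big)\quad(R\to\infty).
\end{equation}

Complex conjugation turns the spin-up part of $q$ into the spin-down part, with $(h,\alpha,L)$ replaced by $(-h,-\alpha,1/L)$. Statements about $q$ alone are therefore proved only for the spin-down component, but for all real $\alpha$. In those proofs we write
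\[
u=e^hf,\qquad w=e^{2h},\qquad w_0(r)=r^{-2\alpha}L(r),\qquad \rho_k(r)=r^{2k}w_0(r).
\]
Let $D$ be the least integer with $\int_1^\infty\dd r/(r\rho_D)<\infty$, and let $d=\max\{D,0\}$. Then $\alpha\le D\le\alpha+1$, and the spin-down part of $\cN$ is spanned by the $\psi_k^-$ with $0\le k<d$. We define a projection $\Pi$ onto it by
\[
\Pi u=\sum_{0\le k<d}\xi_k\psi_k^-,\qquad \xi_k=\frac{k+1}\pi\int_{|z|<1}\bar z^kf\dd x .
\]
On spinors, $\Pi$ acts componentwise and maps onto $\cN$.

\subsection{The energy space}

The first lemma uses Jensen's inequality in the manner of \cite{BM,EV}.

\begin{lemma}\label{lem:weight}
For each $p\in\R$ we have $w^p\in L^1_{\rm loc}$, and $\big[\,|(w/w_0)^p-1|\,\big]_r\to0$ as $r\to\infty$. In particular, the mean of $w^p$ over $\cA_j$ is $\lesssim w_0(2^j)^p$, uniformly in $j\ge0$.
\end{lemma}

\begin{proof}
On a given disc, $h$ differs by a bounded function from the logarithmic potential of a compactly supported $B_1$ with arbitrarily small $L^1$ norm. Jensen's inequality for the measure $|B_1|\dd y/\|B_1\|_1$ then gives local integrability of $w^p$.

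For $|x|=r$ we have
\[
h(x)-[h]_r=-\frac1{2\pi}\int B(y)k(x,y)\dd y,\qquad k(x,y)=\log\frac{|x-y|}{\max\{r,|y|\}} .
\]
The region $|y|\le\sqrt r$ contributes $O(r^{-1/2})$, uniformly in $x$. Let $h_2$ be the contribution of $|y|>\sqrt r$, and let $\mu=\frac1{2\pi}\int_{|y|>\sqrt r}|B|$, which tends to zero. We may assume $\mu>0$. The kernel has the form $\log|1-te^{i\theta}|$, where $0\le t\le1$ and $\theta$ is the angle between $x$ and $y$. Hence $[e^{|k(\cdot,y)|/2}]_r\le C$ for all $y$ and $r$. Jensen's inequality gives $[e^{|h_2|/(2\mu)}]_r\le C$, and H\"older's inequality gives $[e^{2|p||h_2|}]_r\le C^{4|p|\mu}$ for large $r$. The last bound tends to $1$. Since $|e^t-1|\le e^{|t|}-1$, the claim follows.
\end{proof}

Next we prove a Hardy inequality modulo zero modes. For fields with power decay, related inequalities appear in \cite{Weidl,FaKo,BK}.

\begin{lemma}\label{lem:hardy}
Let $2\le s<\infty$ and let $\Omega$ be as in \eqref{eq:Omega}. Then for $u\in\cD$,
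\[
\sum_{j\ge0}\Omega(2^j)\|u-\Pi u\|_{s,j}^2\lesssim q[u],\qquad \sum_{j\ge0}\Omega(2^j)\|\Pi u\|_{s,j}^2\lesssim\int_{|x|<1}|u|^2\dd x .
\]
\end{lemma}

\begin{proof}
For $k<d$, Lemma \ref{lem:weight} gives $\|\psi_k^-\|_{s,j}^2\lesssim\rho_{D-1}(2^j)$. Since $D-1\leq\alpha$, strictly so if $\alpha\notin\Z$, the series $\sum_j\Omega(2^j)\rho_{D-1}(2^j)$ converges in each case of \eqref{eq:Omega}. Also $|\xi_k|\lesssim\|u\|_{2,0}$. This proves the second inequality.

Cutting off at large radii shows that compactly supported elements are dense in $\cD$. By Fatou's lemma it suffices to prove the first inequality for such $u$. Put $g=\partial_{\bar z}f$ and
\[
Tg(z)=\frac1\pi\int\frac{\vartheta(z,\zeta)}{z-\zeta}\,g(\zeta)\dd\zeta ,
\]
where $\dd\zeta$ is area measure. Here $\vartheta=1$ if $D\ge0$ and $|\zeta|<1$, or if $D<0$ and $|z|<1$, and $\vartheta=(z/\zeta)^D$ otherwise. If $D\geq0$, the Cauchy--Pompeiu formula for $f$ shows that $f-Tg$ is a polynomial in $z$ of degree less than $d$. If $D<0$, the same formula for $f$ and for $z^{-D}f$ shows that $f=Tg$. In both cases
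\[
u-\Pi u=(1-\Pi)(e^hTg).
\]
Let $a_i^2=\int_{\cA_i}w|g|^2$ and $b_j=\|e^hTg\|_{s,j}$. In view of the second inequality, it remains to prove
\begin{equation}\label{eq:goal}
\sum_j\Omega(2^j)b_j^2\lesssim\sum_ia_i^2 .
\end{equation}

By H\"older's inequality and Lemma \ref{lem:weight},
\[
b_j\lesssim w_0(2^j)^{1/2}\|Tg\|_{2s,j},\qquad \|g\|_{t,i}\lesssim2^{-i}w_0(2^i)^{-1/2}a_i\quad(1\le t<2).
\]
For $z\in\cA_j$ and $\zeta\in\cA_i$ we have $|\vartheta|\lesssim2^{(j-i)D}$. Hence the contribution of $\cA_i$ to $\|Tg\|_{2s,j}$ is
\[
\lesssim2^{(j-i)D}\,2^{i-\max\{i,j\}}\,w_0(2^i)^{-1/2}a_i .
\]
For $|i-j|\ge2$ this follows from $|z-\zeta|\gtrsim2^{\max\{i,j\}}$. For $|i-j|\le1$ it follows from Young's inequality, with $t<2$ chosen so that $\frac1t<\frac12+\frac1{2s}$. Summing over $i$, we obtain
\[
b_j\lesssim\sum_{i\ge j}\Big(\frac{\rho_D(2^j)}{\rho_D(2^i)}\Big)^{1/2}a_i+\sum_{i<j}\Big(\frac{\rho_{D-1}(2^j)}{\rho_{D-1}(2^i)}\Big)^{1/2}a_i .
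\]

If $\alpha\notin\Z$, then $D-1<\alpha<D$. By \eqref{eq:potter}, both kernels decay exponentially in $|i-j|$, and \eqref{eq:goal} follows. If $\alpha\in\Z$ and $L\asymp1$, then $D=\alpha+1$. The first kernel decays exponentially and the second is bounded, so \eqref{eq:goal} follows from the discrete Hardy inequality. In general, we use the Cauchy--Schwarz inequality, \eqref{eq:potter} and, if $D=\alpha$, the convergence of $\sum_i\rho_D(2^i)^{-1}$. They give $b_j^2\lesssim2^{\delta j/2}\sum_ia_i^2$, which proves \eqref{eq:goal} in the last case.
\end{proof}

H\"older's inequality gives $\int|\cV||u|^2\lesssim\sum_j4^j\|\cV\|_{p,j}\|u\|^2_{2p',j}$. Together with the lemma, this proves the sufficient condition for Assumption \ref{ass:V} stated in the introduction.

\begin{remark}\label{rem:nec}
Let $\cV\ge0$ be scalar and in $L^p_{\rm loc}$, $p>1$. Suppose that for some $\eps>0$ the form $t=q-\eps\fv$ has finite negative index on the compactly supported elements of $\cD$. Then Assumption \ref{ass:V} holds. Indeed, choose a basis $u_1,\dots,u_l$ of a maximal negative subspace with $t(u_i,u_j)=-\delta_{ij}$. By maximality, $t[u]\ge-\sum_i|t(u_i,u)|^2$. As the $u_i$ have compact support, Lemma \ref{lem:hardy} gives $|t(u_i,u)|^2\lesssim q[u]+\int_{|x|<1}|u|^2$. The resulting bound on $\fv[u]$ extends to $\cD$ by Fatou's lemma.
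\end{remark}

Let $\cE$ be the completion of $\cD$ in the norm $(q[u]+\int_{|x|<1}|u|^2)^{1/2}$. By Lemma \ref{lem:hardy}, Cauchy sequences converge in $L^2_{\rm loc}$, so $\cE$ is a space of functions on which $q$ is given by the same formula. The lemma extends to $\cE$, and so does Assumption \ref{ass:V} by Fatou's lemma.

We have $\cN\subset\cE$. To see this for $\psi_k^-$ with $k<d$, fix a large $r_0$ and let $I=\int_{r_0}^R\dd t/(t\rho_k)$. Multiply $\psi_k^-$ by the radial function which equals $1$ for $r\le r_0$, equals $I^{-1}\int_r^R\dd t/(t\rho_k)$ on $[r_0,R]$, and vanishes beyond. By Lemma \ref{lem:weight}, the product has energy $q\lesssim1/I$, and $I\to\infty$ as $R\to\infty$. These products therefore converge to $\psi_k^-$ in $\cE$.

Consequently,
\[
\cE=\cN\oplus\cE_0,\qquad \cE_0=\ker\Pi,
\]
and $q^{1/2}$ is an equivalent norm on $\cE_0$. The space $\cD_0=\cD\cap\cE_0$ is dense in $\cE_0$: if $u_l\in\cD$ converge to an element of $\cE_0$, so do $u_l-\chi\Pi u_l\in\cD_0$, where $\chi$ is a fixed cut-off equal to $1$ on the unit disc.

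\subsection{The energy of a zero mode}

For $\psi\in\cN$ and $\kappa>0$ let
\[
\cM_\kappa[\psi]=\min\{Q_\kappa[u]:u\in\cD,\ \Pi u=\psi\}.
\]
We will show that $\cM_\kappa$ is asymptotic to $M_\kappa$. We begin with a one-dimensional problem. The next lemma is a version of Kasahara's theorem on strings \cite{Kasahara}, and Bessel trial functions were used for the present problem in \cite{FMV}. We include a short proof.

\begin{lemma}\label{lem:1d}
Let $p(r)=r^{1-2\nu}\ell(r)$, with $0\le\nu\le1$ and $\ell$ as in \eqref{eq:potter}. Assume $\int_1^\infty p=\infty$ if $\nu=1$, and $\int_1^\infty p^{-1}=\infty$ if $\nu=0$. For fixed $r_0\ge1$ let
\[
e_p(\kappa)=\inf\Big\{\int_{r_0}^\infty(|g'|^2+\kappa|g|^2)\,p\dd r:\ g(r_0)=1\Big\}.
\]
As $\kappa=R^{-2}\searrow0$, this quantity is asymptotic to $\kappa\int_1^Rp$ if $\nu=1$, to $\gamma_\nu p(R)/R$ if $0<\nu<1$, and to $(\int_1^Rp^{-1})^{-1}$ if $\nu=0$.
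\end{lemma}

\begin{proof}
We first prove the upper bounds. For $\nu=1$ take $g=1$ on $[r_0,R]$, decreasing linearly to zero on $[R,2R]$. The integral is $\kappa\int_{r_0}^Rp+O(\kappa\ell(R))$, and \eqref{eq:potter} applies.

For $\nu=0$ take $g(r)=I^{-1}\int_r^Rp^{-1}$ on $[r_0,R]$, where $I=\int_{r_0}^Rp^{-1}$, and $g=0$ beyond. The gradient term is $1/I$. By \eqref{eq:potter}, the other term is $O(I^{-2}\ell(R)^{-1})=o(1/I)$.

For $0<\nu<1$ take $g(r)=G(r/R)/G(r_0/R)$ with $G(t)=2^{1-\nu}t^\nu K_\nu(t)/\Gamma(\nu)$. This function decays exponentially and satisfies
\[
(t^{1-2\nu}G')'=t^{1-2\nu}G,\qquad G(0)=1,\qquad \lim_{t\to0}t^{1-2\nu}G'(t)=-\gamma_\nu .
\]
Hence $\int_0^\infty(G'^2+G^2)t^{1-2\nu}\dd t=\gamma_\nu$. After the substitution $r=Rt$, the bound follows by dominated convergence, using \eqref{eq:potter}.

For the lower bounds, note that $1/p$ satisfies the hypotheses with $1-\nu$ in place of $\nu$. If $g$ and $\Phi$ are finite-energy competitors for $p$ and $1/p$, then $g\Phi$ is integrable, and
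\[
1=\Big|\int_{r_0}^\infty(g\Phi)'\Big|^2\le\int_{r_0}^\infty(|g'|^2+\kappa|g|^2)p\ \int_{r_0}^\infty(|\Phi|^2+\kappa^{-1}|\Phi'|^2)p^{-1}.
\]
Thus $e_p\,e_{1/p}\ge\kappa$. Since $\gamma_\nu\gamma_{1-\nu}=1$, the product of the two upper bounds is $\kappa(1+o(1))$. Both are therefore sharp.
\end{proof}

\begin{lemma}\label{lem:M}
As $\kappa\searrow0$, we have $\cM_\kappa[\psi]=(1+o(1))M_\kappa[\psi]$, uniformly in $\psi\in\cN$.
\end{lemma}

\begin{proof}
The spin components decouple. Let $\psi=\sum_{k<d}\xi_k\psi_k^-$, let the square integrable states be those with $k<n$, and let $\psi^0=\sum_{k<n}\xi_k\psi_k^-$. For $n\le k<d$ write $m_k=m_{\psi_k^-}(\kappa)$. By Lemma \ref{lem:1d}, $2\pi e_{r\rho_k}(\kappa)=(1+o(1))m_k$ for every fixed $r_0$.

Fix a small $\delta>0$. A trigonometric polynomial $T$ with frequencies in $\{0,\dots,d\}$ satisfies $\sup|T|^2\le(d+1)[|T|^2]_r$. So Lemma \ref{lem:weight} provides $r_0\geq1$ such that, for all such $T$ and $r\ge r_0$,
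\begin{equation}\label{eq:orth1}
[w^{\pm1}|T|^2]_r\le(1+\delta)\,w_0(r)^{\pm1}[|T|^2]_r .
\end{equation}
If $T$ is the projection of a function $F$ onto these frequencies, then $[|T|^2]_r=[F\overline T]_r$. The Cauchy--Schwarz inequality and \eqref{eq:orth1} give
\begin{equation}\label{eq:orth2}
w_0(r)[|T|^2]_r\le(1+\delta)[w|F|^2]_r .
\end{equation}
We enlarge $r_0$ until both $\int_{|x|>r_0}|\psi^0|^2$ and $2\pi\sum_{k<n}|\xi_k|^2\int_{r_0}^\infty r\rho_k\dd r$ are at most $\delta\|\psi^0\|^2$ for all $\psi$. The constants $C_\delta$ below may depend on $r_0$, and $\kappa$ is small depending on $\delta$.

For the upper bound take $f=\sum_k\xi_kz^kg_k(|z|)$. Here $g_k\equiv1$ for $k<n$. For $k\ge n$, the function $g_k$ equals $1$ on $[0,r_0]$ and is nearly optimal for $e_{r\rho_k}(\kappa)$ beyond. Then $\Pi u=\psi$, and \eqref{eq:orth1} yields
\[
Q_\kappa[u]\le\kappa\int_{|x|<r_0}|\psi|^2\dd x+(1+\delta)\delta\kappa\|\psi^0\|^2+(1+\delta)^2\sum_{k\ge n}m_k|\xi_k|^2 .
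\]
The first term is at most $(1+\delta)\kappa\|\psi^0\|^2+C_\delta\kappa\sum_{k\ge n}|\xi_k|^2$, and $\kappa=o(m_k)$. This proves the upper bound.

For the lower bound let $u\in\cD$ satisfy $\Pi u=\psi$. The functions $f_k(r)=r^{-k}[fe^{-ik\theta}]_r$ are locally absolutely continuous, with
\[
f_k'(r)=2r^{-k}\big[e^{-i(k+1)\theta}\partial_{\bar z}f\big]_r .
\]
Apply \eqref{eq:orth2} to $f$ and to $\partial_{\bar z}f$. The region $|x|>r_0$ then contributes to $Q_\kappa[u]$ at least
\[
\frac{2\pi}{1+\delta}\sum_{n\le k<d}\int_{r_0}^\infty(|f_k'|^2+\kappa|f_k|^2)r\rho_k\dd r\ge(1-2\delta)\sum_{n\le k<d}m_k|f_k(r_0)|^2 .
\]
By Lemma \ref{lem:hardy}, $\int_{|x|<2r_0}|u-\psi|^2\le C_\delta q[u]$. Hence $f_k-\xi_k$ has norm at most $C_\delta q[u]^{1/2}$ in $W^{1,1}(r_0,2r_0)$, and so $|f_k(r_0)-\xi_k|^2\le C_\delta q[u]$. We use $|a+b|^2\ge(1-\delta)|a|^2-\delta^{-1}|b|^2$ in the last display and in the remaining term $\kappa\int_{|x|<r_0}|u|^2$. This gives
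\[
Q_\kappa[u]\ge(1-3\delta)M_\kappa[\psi]-C_\delta\Big(\kappa+\sum_{k\geq n}m_k\Big)q[u]-C_\delta\kappa\sum_{k\ge n}|\xi_k|^2 .
\]
The two error terms are $o(1)Q_\kappa[u]$ and $o(1)M_\kappa[\psi]$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Normal form}

The following is a Hermitian variant of the Bruhat decomposition.

\begin{lemma}\label{lem:normal}
There is an adapted basis of $\cN$ in which $\hat V$ is a direct sum of first order, mixed and second order blocks.
\end{lemma}

\begin{proof}
We argue by induction on the dimension, for any filtered space with inner products on the quotients $F_l/F_{l-1}$. Suppose $\hat V\neq0$. Let $i$ be minimal with $\hat V(F_i,\cN)\ne0$, and let $j$ be minimal with $\hat V(F_i,F_j)\ne0$. Then $j\ge i$, and $\hat V$ induces a non-zero pairing of $F_i/F_{i-1}$ with $F_j/F_{j-1}$.

If $i=j$, choose $e\in F_i$ representing a unit eigenvector of the pairing with eigenvalue $a\neq0$, and put $Px=a^{-1}\hat V(e,x)e$. If $i<j$, choose $e\in F_i$ and $e'\in F_j$ representing a pair of unit singular vectors, with singular value $\hat V(e,e')=b>0$. Then $\hat V[e]=0$. Replacing $e'$ by $e'-\hat V[e']e/(2b)$, we also get $\hat V[e']=0$. In this case put
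\[
Px=b^{-1}\big(\hat V(e',x)e+\hat V(e,x)e'\big).
\]
In both cases $P$ is the $\hat V$-orthogonal projection onto the span of the chosen vectors. By the minimality of $i$ and $j$, it maps each $F_l$ into itself. On $F_l/F_{l-1}$ it induces the orthogonal projection onto the class of the chosen vector of level $l$, or zero if there is no such vector. Hence the quotients of the filtration $F_l\cap\ker P$ are the orthogonal complements of these classes, and we continue with $\ker P$.

The process stops when the remaining space is $Z$. There we apply the same procedure to $\hat W$. Since $\hat W\ge0$, the identity $\hat W(F_i,F_i)=0$ implies $\hat W(F_i,Z)=0$ within $Z$. So only the case $i=j$ arises, and $\hat W$ becomes diagonal.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Arbitrary flux -- Proof of Theorem \ref{thm:main}}\label{sec:general}

Let $N_\eps(\kappa)$ be the dimension of the spectral subspace of $H(\eps)$ for $(-\infty,-\kappa)$. By the variational principle, it is the negative index of $Q_\kappa-\eps\fv$ on $\cD$.

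\step{Step 1: Preliminaries}

The form $\fv$ is bounded on $\cE$. So for $\psi\in\cN$ there is a unique $G\psi\in\cE_0$ with
\[
q(G\psi,r)=\fv(\psi,r),\qquad r\in\cE_0 .
\]
We set $\hat W[\psi]=q[G\psi]$ for all $\psi\in\cN$. If $\psi\in Z$ and $u\in\cD$, then $\fv(\psi,u)=\fv(\psi,u-\Pi u)=q(G\psi,u)$. As $\cD_0$ is dense in $\cE_0$, the new definition agrees with \eqref{eq:W} on $Z$. Testing with $u=(e^{-h}f_+,e^hf_-)$, $f_\pm\in C_0^\infty$, shows that for $\psi\in Z$ we have $\hat W[\psi]=0$ if and only if $\cV\psi=0$.

Let $\phi_\psi\in\cD_0$ be the solution of $Q_\kappa(\phi_\psi,\phi)=q(G\psi,\phi)$ for all $\phi\in\cD_0$. It depends linearly on $\psi$ and attains the minimum in
\[
\eta_\kappa[\psi]:=\min_{\phi\in\cD_0}\big(q[G\psi-\phi]+\kappa\|\phi\|^2\big)=\hat W[\psi]-Q_\kappa[\phi_\psi].
\]
By the density of $\cD_0$, we have $\eta_\kappa[\psi]\to0$ as $\kappa\searrow0$. Moreover, $\eta_\kappa[\psi]$ is a non-negative quadratic form in $G\psi$, which ranges over a finite-dimensional space. Therefore
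\begin{equation}\label{eq:eta}
\eta_\kappa\le o(1)\,\hat W\qquad(\kappa\searrow0).
\end{equation}

Let $U\psi$ be the minimizer in the definition of $\cM_\kappa[\psi]$. It is linear in $\psi$ and $Q_\kappa$-orthogonal to $\cD_0$. Hence
\[
q(G\psi,U\psi)=q(G\psi-\phi_\psi,U\psi)-\kappa\langle\phi_\psi,U\psi\rangle .
\]
The Cauchy--Schwarz inequality and \eqref{eq:eta} give, uniformly in $\eps$ and $\psi$,
\begin{equation}\label{eq:cross}
2\eps|q(G\psi,U\psi)|\le2\eps\,\eta_\kappa[\psi]^{1/2}\cM_\kappa[\psi]^{1/2}\le o(1)\big(\eps^2\hat W[\psi]+\cM_\kappa[\psi]\big).
\end{equation}

\step{Step 2: Reduction to the space of zero modes}

Every $u\in\cD$ has a unique representation $u=U\psi+\phi$ with $\psi=\Pi u$ and $\phi\in\cD_0$. Since $u-\psi\in\cE_0$,
\[
\fv[u]=\hat V[\psi]+2\operatorname{Re}q(G\psi,u)+\fv[u-\psi],\qquad |\fv[u-\psi]|\le Cq[u]\le CQ_\kappa[u].
\]
Thus $Q_\kappa-\eps\fv$ lies between the two forms
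\[
t_\theta[u]=\theta Q_\kappa[u]-\eps\hat V[\psi]-2\eps\operatorname{Re}q(G\psi,u),\qquad\theta=1\pm C\eps .
\]
Completing the square, we find
\begin{align*}
t_\theta[u]={}&\theta Q_\kappa[\phi-\eps\theta^{-1}\phi_\psi]\\
&+\theta\cM_\kappa[\psi]-\eps\hat V[\psi]-\eps^2\theta^{-1}(\hat W-\eta_\kappa)[\psi]-2\eps\operatorname{Re}q(G\psi,U\psi).
\end{align*}
The first term is positive definite in the independent variable $\phi-\eps\theta^{-1}\phi_\psi\in\cD_0$. So $n_-(t_\theta)$ is the negative index of the second line, as a form on $\cN$.

Fix a small $\delta>0$. From now on $\eps$ and $\kappa$ are small depending on $\delta$, with no relation between them. By \eqref{eq:eta}, \eqref{eq:cross} and Lemma \ref{lem:M},
\begin{equation}\label{eq:red}
n_-(T_+)\le N_\eps(\kappa)\le n_-(T_-),\qquad T_\pm=(1\pm\delta)M_\kappa-\eps\hat V-(1\mp\delta)\eps^2\hat W .
\end{equation}

\step{Step 3: Separating the first and second order}

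Fix a basis of $\cN$ consisting of an orthonormal basis of $\cN\cap L^2$ and the virtual states. In this basis $M_\kappa$ is diagonal. Let $\Theta$ be the $M_\kappa$-orthogonal projection onto $Z$.

The norm of $\Theta$ is bounded uniformly in $\kappa$. This is a known property of diagonally weighted projections \cite{Stewart,Todd}, and we recall the reason. If the columns of a matrix $X$ form a basis of $Z$, then $\Theta=X(X^*M_\kappa X)^{-1}X^*M_\kappa$. By Cramer's rule and the Cauchy--Binet formula, $\Theta x$ is a convex combination of the vectors $XX_I^{-1}x_I$, with weights proportional to $|\det X_I|^2\prod_{i\in I}(M_\kappa)_{ii}$. Here $I$ runs over the sets of rows for which the submatrix $X_I$ is invertible. These vectors do not depend on $\kappa$.

Let $Y$ be a fixed complement of $Z$ in $\cN$. Write $\psi=\psi'+(1-\Theta)y$ with $\psi'\in Z$ and $y\in Y$, and put $M'[y]=M_\kappa[(1-\Theta)y]$. Then
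\[
M_\kappa[\psi]=M_\kappa[\psi']+M'[y],\qquad \hat V[\psi]=\hat V[y],\qquad |\hat W[\psi]-\hat W[\psi']|\le\delta\hat W[\psi']+C_\delta|y|^2 .
\]
The last estimate uses $\hat W\geq0$ and the bound on $\Theta$. Hence \eqref{eq:red} remains true with $T_\pm$ replaced by the direct sums
\begin{equation}\label{eq:sum}
\Big((1\pm\delta)M_\kappa-(1\mp\delta)^2\eps^2\hat W\Big)\Big|_Z\ \oplus\ \Big((1\pm\delta)M'-\eps\hat V|_Y\pm C_\delta\eps^2\Big).
\end{equation}
The negative index of the first summand is the number of eigenvalues $s$ of $\hat W$ with respect to $M_\kappa$ on $Z$ for which $\eps^2s>(1\pm\delta)/(1\mp\delta)^2$.

\step{Step 4: The first order part}

For Hermitian matrices $S>0$ and $E$ invertible,
\begin{equation}\label{eq:inertia}
n_-(S-E)=n_-(E^{-1}-S^{-1})-n_-(E).
\end{equation}
This follows by computing the negative index of $\left(\begin{smallmatrix}S&1\\1&E^{-1}\end{smallmatrix}\right)$ with each of its two Schur complements.

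We apply \eqref{eq:inertia} on $Y$, with $S=(1\pm\delta)M'$ and $E=\eps\hat V|_Y\mp C_\delta\eps^2$. As $\hat V|_Y$ is invertible, we have $n_-(E)=n_-(\hat V|_Y)$ and $E^{-1}=(\eps\hat V|_Y)^{-1}+O(1)$. Since $M'\le M_\kappa|_Y\to0$, the term $O(1)$ lies between $-\delta S^{-1}$ and $\delta S^{-1}$ for small $\kappa$. A second application of \eqref{eq:inertia} gives
\[
n_-\big((1-\delta)^{-1}S-\eps\hat V|_Y\big)\le n_-(S-E)\le n_-\big((1+\delta)^{-1}S-\eps\hat V|_Y\big).
\]
The decomposition $\cN=Z\oplus(1-\Theta)Y$ is orthogonal for both $\hat V$ and $M_\kappa$. So the eigenvalues of $\hat V|_Y$ with respect to $M'$ are the non-zero eigenvalues of $\hat V$ with respect to $M_\kappa$.

We insert this into \eqref{eq:sum} and rename $\delta$. The result is that for every $\delta\in(0,1)$ there are $\eps_0,\kappa_0>0$ such that
\begin{equation}\label{eq:count}
\#\{j:\eps\sigma_j(\kappa)>1+\delta\}\le N_\eps(\kappa)\le\#\{j:\eps\sigma_j(\kappa)>1-\delta\}
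\end{equation}
for all $0<\eps<\eps_0$ and $0<\kappa<\kappa_0$.

\step{Step 5: Extracting the eigenvalue asymptotics}

Since $M_\kappa\to0$, the min-max principle shows that each $\sigma_j(\kappa)$ tends to infinity as $\kappa\searrow0$. Letting $\kappa\searrow0$ in \eqref{eq:count}, we see that $H(\eps)$ has exactly $N$ negative eigenvalues and no other negative spectrum. Assumption \ref{ass:V} gives $H(\eps)\ge-C\eps$, so $|\lambda_j(\eps)|<\kappa_0$ for small $\eps$.

At $\kappa=|\lambda_j|$ we have $N_\eps(\kappa)<j$, and hence $\eps\sigma_j(|\lambda_j|)\le1+\delta$. For $\kappa<|\lambda_j|$ we have $N_\eps(\kappa)\ge j$, and hence $\eps\sigma_j(\kappa)>1-\delta$. The function $\sigma_j$ is continuous, so $\eps\sigma_j(|\lambda_j|)\ge1-\delta$. \qed

\subsection{Explicit rates -- Proof of Theorems \ref{thm:zero}, \ref{thm:nonint} and \ref{thm:int}}

Here $L\to1$. By \eqref{eq:m}, the coefficients of $M_\kappa$ on the three levels are asymptotic to
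\[
m_0=\kappa,\qquad m_1=\begin{cases}C_\beta\kappa^\beta,&\alpha\notin\Z,\\ \pi\kappa|\log\kappa|,&\alpha\in\Z,\end{cases}\qquad m_2=\frac{4\pi}{|\log\kappa|}.
\]
The basis of Lemma \ref{lem:normal} is obtained from that of Step 3 by a block triangular matrix with unitary diagonal blocks. Since $m_0=o(m_1)$ and $m_1=o(m_2)$, in the new basis
\[
M_\kappa\Big[\sum_ex_ee\Big]=(1+o(1))\sum_em_{\operatorname{level}(e)}|x_e|^2 .
\]
By the min-max principle, replacing $M_\kappa$ with this diagonal form changes each $\sigma_j$ by a factor $1+o(1)$. For the diagonal form the eigenvalues can be read off block by block. A binding block of first order, mixed or second order type contributes exactly one number to the list, namely
\[
\frac a{m_i},\qquad\frac b{\sqrt{m_im_j}},\qquad\sqrt{\frac c{m_i}},
\]
respectively. The other blocks contribute none.

Each of these functions is a constant times a power of $\kappa$ times a power of $|\log\kappa|$. Their order is therefore fixed for small $\kappa$. Theorem \ref{thm:main} now assigns to each binding block an eigenvalue $-\kappa$ satisfying, respectively,
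\[
m_i(\kappa)=a\eps(1+o(1)),\qquad m_i(\kappa)m_j(\kappa)=b^2\eps^2(1+o(1)),\qquad m_i(\kappa)=c\eps^2(1+o(1)).
\]
For first and second order blocks of level $2$, this is the formula of Theorem \ref{thm:zero}. All other relations have the form $\kappa^p|\log\kappa|^{p'}=C\eps^l(1+o(1))$ with $p>0$. Taking logarithms gives $|\log\kappa|=(l/p+o(1))|\log\eps|$, and substituting this back gives the entries of the tables. For $\alpha=0$ only level $2$ is present, so there are no mixed blocks. \qed

\subsection{Remainders -- Proof of Theorem \ref{thm:rem}}

The leading terms are now known, and it remains to sharpen them. As in \cite{Baur}, we use Schur complements and the following expansions.

\step{Step 1: Resolvent expansions}

Let $L^{2,s}$ be the space with norm $\|(1+|x|^2)^{s/2}u\|$. Let $P_0$ be the orthogonal projection onto $F_0$, and write $\varphi\otimes\varphi'=\varphi\langle\varphi',\cdot\rangle$. We use \cite[Thms.~5.6, 6.5, Cor.~7.6, Props.~5.11, 6.8]{Kovarik}, see also \cite[Sec.~2.2]{Baur}. For continuous $B$ satisfying \eqref{eq:fast} and $s>3$, these results state that
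\[
(P(A)+\kappa)^{-1}=S_\kappa+X_\kappa,
\]
where $X_\kappa:L^{2,s}\to L^{2,-s}$ stays bounded as $\kappa\searrow0$, and
\[
S_\kappa=\begin{cases}
\frac{|\log\kappa|}{4\pi}\big(\psi_0^+\otimes\psi_0^++\psi_0^-\otimes\psi_0^-\big),&\alpha=0,\\[3pt]
\kappa^{-1}P_0+O(\kappa^{\beta-1})\,\psi\otimes\psi+\kappa^{-\beta}\big(1+O(\kappa^{1-\beta})\big)\,\varphi\otimes\varphi,&\alpha\notin\Z,\\[3pt]
\kappa^{-1}P_0+\frac{1+O(|\log\kappa|^{-1})}{\kappa|\log\kappa|}\,\varphi\otimes\varphi+|\log\kappa|\,K,&0<\alpha\in\Z .
\end{cases}
\]
The $O$-terms are real scalars. The states $\psi\in F_0$ and $\varphi\in F_1\setminus F_0$ are fixed, and $K$ is a fixed linear combination of operators $\chi\otimes\chi'$ with $\chi,\chi'\in\cN$. We have absorbed positive constants into $\varphi$. The expansions are given in \cite{Kovarik} in another gauge, but a scalar gauge transformation commutes with $\cV$ and with the weights.

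\step{Step 2: Reduction to a matrix}

Take $s=\sigma$, so that $\cV:L^{2,-s}\to L^{2,s}$ is bounded. Let $Jx=\sum_ex_ee$, where $e$ runs over the basis of Lemma \ref{lem:normal}. Then $S_\kappa=JSJ^*$ with a matrix $S$, and $J^*\cV J=\hat V$ is diagonal and invertible. In this basis $P_0$ is the coordinate projection onto level $0$.

Let $u$ be an eigenfunction with eigenvalue $-\kappa$, and let $y=J^*\cV u$. From $u=\eps(P(A)+\kappa)^{-1}\cV u$ we get $u=\eps(1-\eps X_\kappa\cV)^{-1}JSy$. Hence $y\neq0$ and $y=\eps(\hat V+O(\eps))Sy$. It follows that a matrix of the form
\[
T=\eps S-\hat V^{-1}+O(\eps)
\]
is singular.

\step{Step 3: Estimates on the three levels}

\emph{Level $0$.} Here $\kappa/\eps\to a$. Then $T$ differs from the diagonal matrix $\eps\kappa^{-1}P_0-\hat V^{-1}$ by a term of the order claimed in the theorem. So one of the entries of this diagonal matrix has that order. For small $\eps$, it must equal $\eps/\kappa-1/a$, as the entries with other values stay away from zero.

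\emph{Level $1$.} Here $\kappa/\eps\to0$. The level $0$ block of $T$ is $\eps\kappa^{-1}(1+o(1))$, and its couplings to the other levels are $O(1)$. Eliminating this block changes the rest of $T$ by $O(\kappa/\eps)$. Let $\tau>0$ be the squared modulus of the level $1$ coordinate of $\varphi$.

If $\alpha\notin\Z$, then $\kappa^\beta\asymp\eps$, and we obtain
\[
\tau\eps\kappa^{-\beta}=a^{-1}+O(\eps+\kappa^{1-\beta}+\kappa/\eps)=a^{-1}+O(\eps^{\min\{1,1/\beta-1\}}).
\]
Theorem \ref{thm:nonint} forces $\tau=1/C_\beta$, and the claim follows.

If $\alpha\in\Z$, then $\kappa\asymp\eps/|\log\eps|$. The remaining singular $2\times2$ matrix is
\[
\operatorname{diag}\Big(\frac{\tau\eps}{\kappa|\log\kappa|}-\frac1a,\ -\frac1{a'}\Big)+O(|\log\eps|^{-1}),
\]
where $a'$ belongs to level $2$. So its first diagonal entry is $O(|\log\eps|^{-1})$. Theorem \ref{thm:int} forces $\tau=1/\pi$. The claim follows from $|\log\kappa|=|\log\eps|+O(\log|\log\eps|)$.

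\emph{Level $2$.} Here $|\log\kappa|\asymp1/\eps$. If $\alpha=0$, then $T=\eps|\log\kappa|/(4\pi)-\hat V^{-1}+O(\eps)$, and we argue as on level $0$.

If $\alpha>0$, then $P_0+\varphi\otimes\varphi$ is positive definite on the coordinates of levels $0$ and $1$. The corresponding block of $T$ thus has an inverse of norm $O(\kappa|\log\kappa|/\eps)=O(\eps)$. Its coupling to level $2$ is $O(1)$. Eliminating it gives $K_{22}\,\eps|\log\kappa|=a^{-1}+O(\eps)$, where $K_{22}$ is the level $2$ diagonal entry of $K$. Theorem \ref{thm:int} forces $K_{22}=1/(4\pi)$. \qed

\appendix

\section{Special fields and potentials}

\subsection*{Non-negative potentials}
Let $\cV=V\ge0$ be scalar and not almost everywhere zero, and assume \eqref{eq:log}. Then $\hat V>0$. The numbers $a$ of level $0$ are the non-zero eigenvalues of $V^{1/2}P_0V^{1/2}$. For a virtual state $\varphi$ of level $i$, the number $a$ is the squared $L^2$ distance from $V^{1/2}\varphi$ to $V^{1/2}F_{i-1}$. This reproduces the coefficients in \cite{Baur}.

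\subsection*{The anomalous magnetic moment}
Let $B\not\equiv0$ be bounded with $|B(x)|\lesssim|x|^{-2-\delta}$, and let $\cV=\operatorname{diag}(-B,B)$. The identity $q[u]+\fv[u]=\|(i\nabla+A)u\|^2$ extends from $\cD$ to $\cE$. Hence $\hat V[\psi]=\|(i\nabla+A)\psi\|^2$; compare the existence proofs in \cite{BCEZ,EHO}. If this vanished for some $\psi\neq0$, one component of $\psi$ would have constant non-zero modulus. Then $A$ would be a gradient, contrary to $B\not\equiv0$. So $\hat V>0$. The first order formulas of Theorems \ref{thm:zero}--\ref{thm:int}, with $\eps=(g-2)/2$, therefore describe all bound states as $g\searrow2$. No symmetry or sign condition on $B$ is needed.

\subsection*{All rates occur}
Let $\alpha>0$ and assume \eqref{eq:log}. The functions $e^{2h}\bar z^kz^l$ are linearly independent on the unit disc. So every Hermitian form on $\cN$ is the form $\hat V$ of a bounded scalar potential $V\not\equiv0$ supported there. For such $V$ every second order block is binding. Hence every entry of the tables occurs whenever the levels involved are present.

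For a concrete example, let $B$ be radial with $1<\alpha<2$, and let $V=v(r)\cos\theta$ with $v$ bounded and compactly supported. Suppose that
\[
b=\frac{\pi}{\|\psi_0^-\|}\Big|\int_0^\infty v\,e^{2h}r^2\dd r\Big|\neq0 .
\]
Then $\hat V$ is a single mixed block. There is exactly one negative eigenvalue, and it is asymptotic to $-(b^2\eps^2/C_{\alpha-1})^{1/\alpha}$.

\subsection*{Slowly decaying fields}
Let $B$ be bounded, with $B(x)=\frac\tau2|x|^{-2}(\log|x|)^{-2}$ for large $|x|$. By \eqref{eq:L}, $L(r)$ is a constant multiple of $(\log r)^\tau$ for large $r$. Let $V\ge0$ be scalar, bounded, compactly supported and non-zero. If $0<\alpha<1$, Theorem \ref{thm:main} gives one negative eigenvalue, with
\[
|\lambda_1(\eps)|\asymp\eps^{1/\alpha}|\log\eps|^{-\tau/\alpha}.
\]
If $\alpha=0$ and $\tau>1$, then $\cN=\C\psi_0^+$. There is then only one negative eigenvalue, whereas \eqref{eq:log} would give two, and $\big|\log|\lambda_1(\eps)|\big|\asymp\eps^{-1/(1+\tau)}$.

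\end{document}
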